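# Periodic Invariant Manifolds with Arbitrary Dynamics in Scalar DDEs with One Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed $\mu\ge0$, the equation $\dot x(t)=-\mu x(t)+f(x(t-1))$ with smooth negative feedback can have arbitrary finite-dimensional dynamics. Every polynomial map of $\mathbb R^n$, restricted to a ball, is exactly the return map of a family of slowly oscillating solutions, and this family absorbs all nearby solutions in finite time. In particular, the center manifold of a cycle can have any dimension and carry any jet. Using the Lyapunov–Perron method, we deduce that every hyperbolic attractor of a diffeomorphism occurs for an open set of nonlinearities, which contains polynomials.

## 1 Introduction

Near an equilibrium or a cycle, the recurrent dynamics of a delay differential equation (DDE) takes place on a finite-dimensional center manifold. For a given equation, this reduction tells us which bifurcations occur. It also raises an inverse question, the *realization problem*: which finite-dimensional systems arise from a given class of equations?

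For scalar DDEs this problem has been solved when the number of delays may grow with the dimension. The classical models of Wright and of Mackey and Glass, however, have one constant delay. Chaotic equations of that form have been known for over forty years, but their realization problem has, to our knowledge, remained open.

The aim of this paper is to solve it. We show that one variable, one delay and a nonlinearity with negative feedback suffice to produce every polynomial map exactly, on an attracting invariant manifold.

### 1.1 Background

Consider the scalar DDE
$$
\dot x(t)=-\mu x(t)+f(x(t-1)), \tag{1.1}
$$
where $\mu\ge0$ is fixed. Any other delay reduces to this one by rescaling time. We take $f$ in the class $\mathcal N$ of $C^\infty$ functions with *negative feedback*: $\xi f(\xi)<0$ for $\xi\ne0$, and $f'(0)<0$. Writing $f(\xi)=-\xi e^{p(\xi)}$ identifies $\mathcal N$ with $C^\infty(\mathbb R)$, with the topology of locally uniform convergence of all derivatives. A solution is *slowly oscillating* if its zeros are more than one unit apart.

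Several results restrict the dynamics of (1.1). For bounded $f$ the global attractor has a Morse decomposition [15], and for $f'<0$ a Poincaré–Bendixson theorem holds [16]. Without monotonicity, chaos was established by Walther [24], Peters [17], and an der Heiden and Walther [1]. Lani-Wayda and Walther [12] found it among the slowly oscillating solutions of smooth negative feedback equations, see also [11]. These examples come from interval maps or transverse homoclinic orbits, and do not give prescribed dynamics in higher dimensions.

The realization problem for scalar DDEs goes back to Hale [8]. Jets and vector fields in dimension $n$ can be realized near an equilibrium with a number of delays that grows with $n$ [6, 8, 19], while fewer delays impose restrictions [7]. Related results hold for parabolic and fluid equations [4, 20, 22]. For (1.1), equilibria cannot serve this purpose: the characteristic equation $\lambda+\mu=f'(0)e^{-\lambda}$ has at most two roots on the imaginary axis.

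We therefore work near cycles. Lentjes, Spek, Bosschaert and Kuznetsov [13] construct the center manifold of a cycle by translating the equation along the cycle and applying the Lyapunov–Perron method to the resulting time-dependent variation-of-constants formula. Normal forms on this manifold are derived in [14]. We also translate along a curve, but we prescribe this curve, treat the time-dependent linear part as a control, and recover $f$ afterwards. This gives the following results, for every $\mu\ge0$.

- Every polynomial map on a ball is exactly a return map of (1.1) for some bounded $f\in\mathcal N$ (Theorem 3.4).
- Cycles of (1.1) can have any finite self-conjugate set of nontrivial Floquet multipliers, and any jet on their center manifold (Corollary 3.5).
- Every hyperbolic attractor occurs for an open dense set of $f\in\mathcal N$, and a residual set of $f$ has all of them at once (Corollary 4.3).

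Some ingredients have earlier sources. Locally constant feedback was used to obtain finite-dimensional return maps in [1, 17, 24]. Storing several numbers in consecutive parts of one delay interval is familiar from delay-based computing [2]. We write polynomials as sums of ridge functions [18]. The residual statement is modeled on Turaev's universal maps [21].

### 1.2 Overview

In Section 2 we describe the translated equation by step functions, called programs, and show that smooth equations follow programs exactly. In Section 3 we prove a controllability lemma, write a program for a given polynomial map, and close it up to an oscillation. See Theorem 3.4 for the main result. In Section 4 we prove that the manifold persists. Two technical proofs are given in Appendices A and B.

## 2 Prescribed time-dependent perturbations

### 2.1 Return maps

We use the state space $X=C([0,1],\mathbb R)$ and write $x_t(\theta)=x(t+\theta)$. Thus the initial segment $\phi=x_0$ occupies $[0,1]$, and (1.1) holds for $t>1$.

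The following standard facts come from the method of steps. For fixed $t$, the map $\phi\mapsto x_t$ is $C^\infty$. The map $(t,\phi)\mapsto x_t$ is $C^k$ for $t>k+1$. On bounded sets, the derivatives of these maps are bounded and depend continuously on $f$ in the uniform norm.

Let $\Sigma=\{\phi\in X:\phi(0)=0\}$. If $z_1<z_2$ are the first two zeros of $x$ in $(1,\infty)$, the *return map* is $\mathcal P(\phi)=x_{z_2}$.

### 2.2 Translation along a skeleton

Let $w$ be a positive step function. A *skeleton* is a continuous function $\gamma$ with $\dot\gamma=e^{-\mu t}w$. Then
$$
q:=\dot\gamma+\mu\gamma
$$
is a step function. Its jump at time $t$ is $[q]=e^{-\mu t}[w]$. The skeleton solves (1.1) for the step nonlinearity $f_0$ defined by
$$
f_0(\gamma(t))=q(t+1),
$$
which we extend by constants.

If $x$ solves (1.1) for another nonlinearity $f$, then the translated variable $u=e^{\mu t}(x-\gamma)$ satisfies
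$$
\dot u(t)=e^{\mu t}\big[f(x(t-1))-q(t)\big]. \tag{2.1}
$$
Where $w$ is constant, a small constant value $u=\varepsilon y$ is the same thing as a time shift:
$$
\gamma(t)+\varepsilon e^{-\mu t}y=\gamma(t+\sigma),\qquad \int_0^\sigma e^{-\mu s}\,ds=\frac{\varepsilon y}{w}. \tag{2.2}
$$

We will follow a family of solutions indexed by $a\in\mathbb R^n$, for which $y$ is a polynomial in $a$. Let $\Pi$ be the space of real polynomials on $\mathbb R^n$ of degree at most $D$.

**Definition 2.1.** A *program* on $[t_0,t_1]$ is a step function $Y=(w,y)$ with values in $(0,\infty)\times\Pi$, together with a finite set of *events* in $(t_0+1,t_1)$ that contains all jumps of $Y$ in $[t_0+1,t_1]$. The *source* of an event $t$ is $s=t-1$. Each event has one of three types, where $[Y]$ is the jump at $t$:

1. a *read*: $[Y]=c\,Y(s)$ for some $c\in\mathbb R$;
2. a *marker*: $[Y]=0$ and $y(s)=0$;
3. a *gate*: $s$ is a marker, $[w]=0$, and $[y]=h(y(s))$ for a real polynomial $h$.

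The source of a read or a marker must be neither a jump nor an event.

Reads describe the variational equation along the skeleton. A marker and a gate together produce a nonlinear term.

### 2.3 Realization of programs

Fix a program with a skeleton such that $q>0$, and a bounded set $B\subset\mathbb R^n$. Let $\rho>0$ be so small that any two distinct points among $t_0$, $t_0+1$, $t_1$, the jumps, the events and the sources are more than $2\rho$ apart.

Throughout, $\chi$ is a smooth function that is positive on $(-1,1)$ and zero elsewhere. For a small constant $\nu>0$, put $\omega_s(t)=\varepsilon\nu\chi((t-s)/\varepsilon)$.

**Lemma 2.2.** Let $s$ be the source of an event. For small $\varepsilon>0$, the function $f_0$ can be modified on $\gamma([s-\rho/2,s+\rho/2])$ into a smooth positive $f$, with $\int|f-f_0|=O(\varepsilon)$, that has the following property.

Let $a\in B$. Suppose that on $[s-\rho,s+\rho]$ we have $u=\varepsilon y(s)(a)$, or $u=\varepsilon y(s)(a)+\omega_s$ if the event is a gate. Then on $[s+1-\rho,s+1+\rho]$ the function $u$ varies by $O(\varepsilon)$, and its total increment is $\varepsilon[y](a)$. For a marker, $u-\omega_{s+1}$ is constant on this interval.

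For a read, $f$ differs from $f_0$ only within $\varepsilon$ of $\gamma(s)$, and the statement also holds if $w(s)<0$.

The proof is in Appendix A. Let $f$ be obtained by making this modification at every source.

**Proposition 2.3.** Let $\varepsilon$ be small and $a\in B$. Let $x$ be continuous on $[t_0,t_0+1]$ with $|x-\gamma|\le\sqrt\varepsilon$. Suppose that
$$
x(t)=\gamma(t)+\varepsilon e^{-\mu t}y(t)(a) \tag{2.3}
$$
holds at $t_0+1$, and within distance $\rho$ of each source in $[t_0,t_0+1]$. Then the solution on $[t_0+1,t_1]$ depends only on $a$. It satisfies $x-\gamma=O(\varepsilon)$, and (2.3) holds at distance at least $\rho$ from the events.

*Proof.* We use the method of steps. Suppose that $s$ has distance at least $\rho$ from all sources and that $|x(s)-\gamma(s)|\le\sqrt\varepsilon$. Then $x(s)$ and $\gamma(s)$ lie in one interval on which $f=f_0$ is constant. Hence $\dot u(s+1)=0$ by (2.1).

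Within distance $\rho$ of a source, $u$ has the form required in Lemma 2.2. This holds by assumption on the initial interval, and by the previous steps afterwards. The lemma gives the correct increment one unit later. In both cases $f(x(s))$ is determined by $a$. ∎

## 3 Existence of the invariant manifold

We first show that reads alone can steer a program to any prescribed values. We then use gates to evaluate a polynomial map. Finally we arrange the passages through zero and through the extrema.

### 3.1 Controllability of the linear part

Let $I\subset(0,\infty)$ be an open interval. Put $E=\mathbb R\times\mathbb R^N$ and $\mathcal O=I\times\mathbb R^N$, and fix $0<\lambda<1$. All intervals below have positive length.

**Lemma 3.1.** Let $Y:[0,1]\to\mathcal O$ be a step function. Suppose that $Y=Y_i$ on disjoint intervals $S_1<\dots<S_N$ in $(0,\lambda)$, that $Y=G_0$ on $[\lambda,1]$, and that $G_0,Y_1,\dots,Y_N$ is a basis of $E$. Prescribe values in $\mathcal O$ on finitely many disjoint compact intervals in $(N+1+\lambda,N+2)$.

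Then $Y$ extends to a program on $[0,N+2]$ with values in $\mathcal O$ that takes the prescribed values and is constant from the last interval on. All its events are reads. Its sources in $[0,1]$ are interior points of the $S_i$ or of $[\lambda,1]$.

*Proof.* Call $(j,j+\lambda)$ the $j$th *storage window* and $(j+\lambda,j+1)$ the $j$th *work window*. For $j\le N$ we will make $Y$ leave the $j$th work window with the value with which it entered. The storage windows can therefore be defined first.

Put $Y_i^0=Y_i$ and fix a small $c>0$. Let $1\le j\le N$, and suppose that $Y$ enters the $j$th storage window with value $G_{j-1}$. For each $i\le N-j$, read twice from the interval carrying $Y_i^{j-1}$, with coefficients $c$ and $-c$. This creates an interval carrying
$$
Y_i^j=G_{j-1}+cY_i^{j-1}.
$$
Then read once from the interval carrying $Y^{j-1}_{N+1-j}$. This leaves the value
$$
G_j=G_{j-1}+cY^{j-1}_{N+1-j}.
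$$
All these values tend to $G_0$ as $c\to0$, so they lie in $\mathcal O$ for small $c$.

Let $E_j=\operatorname{span}(G_0,\dots,G_j)$. By induction, $Y_i^j\equiv c^jY_i$ and $G_j\equiv c^jY_{N+1-j}$ modulo $E_{j-1}$. Hence $\dim E_j=j+1$ and $E_N=E$. In the last storage window we make no reads, and we put $G_{N+1}=G_N$.

Define
$$
A_0=\{G_0\},\qquad A_j=(G_j+E_{j-1})\cap\mathcal O\quad(1\le j\le N+1).
$$
Each $A_j$ is convex and relatively open. It spans $E_j$ for $j\le N$, and $A_{N+1}=\mathcal O$.

We claim that any values in $A_j$ can be prescribed on finitely many disjoint compact intervals of the $j$th work window. This is clear for $j=0$. Let $j\ge1$. If $j\le N$, add a last interval with the value $G_j$. It suffices to pass from one value $V\in A_j$ to another value $V'\in A_j$ during each open gap $\Gamma$ that precedes an interval.

Choose a basis $B_1,\dots,B_j$ of $E_{j-1}$ in $A_{j-1}$, and write $V'-V=\sum_kc_kB_k$. Run $R$ times through the increments
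$$
c_1B_1/R,\ \dots,\ c_jB_j/R .
$$
For large $R$, all intermediate values are close to the segment $[V,V']$, so they lie in $A_j$. These increments are reads, provided that $Y$ takes the values $B_1,\dots,B_j$ cyclically on $jR$ successive intervals in $\Gamma-1$. The claim for $j-1$ provides this, for all gaps at once. The case $j=N+1$ is the lemma. ∎

Note that the time needed depends only on $N$, and not on the length of $I$.

### 3.2 A program for a polynomial map

Let $F=(F_1,\dots,F_n)$ have degree at most $D$, with $D\ge1$. Put
$$
m=\dim\Pi,\qquad z=n+m+7+\tfrac9{16},\qquad \mathbf e=(1,0).
$$
Fix disjoint compact intervals $K_1<\dots<K_n$ in $(\frac12,\frac58)$, and compact intervals $K_i'\subset\operatorname{int}K_i$. We write $a_i$ for the coordinate functions on $\mathbb R^n$.

**Lemma 3.2.** For each $\kappa\in(0,1)$ there is a program $Y^*$ on $[\frac32,z]$ with $|w^*-1|<\kappa$ and the following properties.

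1. For some $c>0$, we have $Y^*=\mathbf e+c(2,a_i)$ on $K_i'+1$, and $Y^*=\mathbf e$ on the rest of $[\frac32,\frac52]$. The sources in this interval are interior points of the $K_i'+1$ or of $[\frac94,\frac52]$.
2. We have $Y^*=(1,F_i)$ on a neighborhood of $K_i+z-1$. We have $Y^*=\mathbf e$ near $z-1$ and on $[z-\frac14,z]$. These sets contain no events.

*Proof.* Take $c<\kappa/2$ and define $Y^*$ on $[\frac32,\frac52]$ by property 1. By polarization, $\Pi$ has a basis $\ell_1^{d_1},\dots,\ell_m^{d_m}$ of powers of linear forms.

Apply Lemma 3.1 with time origin $\frac32$ and $\lambda=\frac34$, identifying $\mathbb R^N$ with the space of linear forms. We may prescribe values in
$$
W=(n+\tfrac{13}4,\,n+\tfrac72).
$$
For $k=1,\dots,m$ in turn, prescribe three intervals with the values $(1,\ell_k)$, $\mathbf e$ and $(1,\ell_k)$. End with the value $\mathbf e$.

In $W+1$, treat each triple as follows. Read from its first interval with coefficient $c$, place a marker with source in its second interval, and read from its third interval with coefficient $-c$. At the $k$th marker we have $y=c\ell_k$.

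In $W+2$, place a gate one unit after the $k$th marker, with $h(s)=(s/c)^{d_k}$. Then $Y^*$ takes successively the values
$$
\big(1,\ \ell_1^{d_1}+\dots+\ell_k^{d_k}\big),\qquad k=0,\dots,m,
$$
and keeps the last one. These values form a basis of $\mathbb R\times\Pi$.

Apply Lemma 3.1 again, with time origin $n+\frac{21}4$, with $\lambda=\frac14$ and with $\mathbb R^N=\Pi$. We may now prescribe values in
$$
(n+m+\tfrac{13}2,\,n+m+\tfrac{29}4).
$$
This window contains $z-1$ and all $K_i+z-1$, and it ends before $z-\frac14$. Prescribing the values in property 2, followed by $\mathbf e$, completes the proof. ∎

### 3.3 Half an oscillation

We now fix the form in which the data cross zero. For $t\le1$, let $\hat Y=(\hat w,\hat y)$ equal $(2,a_i)$ on $K_i$ and $\mathbf e$ elsewhere. Let $\hat\gamma$ be its skeleton with $\hat\gamma(0)=0$. Let $\hat q>0$ be the value of $\hat\gamma'+\mu\hat\gamma$ on $[\frac58,1]$.

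Choose $\rho_0\le\frac18$ so that the endpoints of all $K_i$ and $K_i'$ are more than $2\rho_0$ apart, and put $d_0=\rho_0e^{-\mu}/2$. Let $\mathcal S(a,b)$ be the set of $\phi\in\Sigma$ such that

- $|\phi-\hat\gamma|\le d_0$ on $[0,1]$, and $\phi(1)=b$;
- $\phi(t)=\hat\gamma(t)+\varepsilon e^{-\mu t}\hat y(t)(a)$ for all $t\in[0,\frac34]$ at distance at least $\rho_0$ from the endpoints of the $K_i$.

These segments equal $\hat\gamma$ on $[0,\frac14]$ and are positive on $(0,1]$.

Given a small $\eta>0$, put $\delta=\eta^3$. A *layer* is a smooth function $f$ on $[-\delta,\delta]$ with negative feedback, such that $|f|\le\hat q$ and $f=\mp\hat q$ near $\pm\delta$. With a layer we associate the number
$$
b'=\hat\gamma(1)+\int_{\{t:\,-\delta\le\hat\gamma(t)\le0\}}e^{\mu t}\big[f(\hat\gamma(t))-\hat q\big]\,dt=\hat\gamma(1)+O(\delta).
$$

**Proposition 3.3.** Let $F$ be a polynomial map and $B$ an open ball. Let $\eta$ be sufficiently small, fix a layer and a number $b$ with $|b-\hat\gamma(1)|\le d_0$, and then let $\varepsilon$ be sufficiently small.

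The layer extends to a smooth function $f$ on $(-\infty,\delta]$ that is positive on $(-\infty,0)$ and constant near $-\infty$. Moreover, there are an open set $\mathcal U\subset\Sigma$ and smooth maps $\pi:\mathcal U\to B$ and $\Psi:B\to\Sigma$ with the following properties.

1. For $\phi\in\mathcal U$, the first zero $z_1$ of $x$ in $(1,\infty)$ is simple, and $x_{z_1}=\Psi(\pi(\phi))$.
2. If $a\in B$ and $\phi\in-\mathcal S(a,b)$, then $\phi\in\mathcal U$, $\pi(\phi)=a$ and $z_1=z$.
3. $\Psi(a)\in\mathcal S(F(a),b')$ for all $a\in B$.

*Proof. Step 1: the skeleton.* Take $Y^*$ from Lemma 3.2 with $\kappa=e^{-\mu z}/4$, and extend it by $\mathbf e$ to $[1,\frac32]$. Define
$$
Y(t)=\begin{cases}\eta Y^*(t),&1\le t<z-\eta^2,\\ e^{\mu z}\hat Y(t-z),&z-\eta^2\le t\le z+1,\end{cases}
$$
where $a_i$ is replaced by $F_i$ in the second line. Each gate polynomial $h$ is replaced by $\eta h(\cdot/\eta)$. By Lemma 3.2(2), the jump at $z-\eta^2$ and the jumps at the endpoints of $K_i+z$ are reads. So $Y$ is a program on $[\frac32,z+1]$.

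Let $\gamma$ be the skeleton on $[1,z+1]$ with $\gamma(z)=0$. Then $\gamma(t)=\hat\gamma(t-z)$ for $t\ge z-\eta^2$, and $q>0$ there. For $1\le t<z-\eta^2$ we have $\gamma=O(\eta)$, $q=O(\eta)$ and
$$
q(t)\ge\eta\big[(1-\kappa)e^{-\mu t}-(1+\kappa)(e^{-\mu t}-e^{-\mu z})\big]-O(\eta^2)\ge\tfrac12\eta e^{-\mu z}-O(\eta^2)>0 .
$$
Let $q_1$ and $q_2$ be the values of $q$ on $[1,\frac32]$ and on $[\frac{13}8,\frac52]$.

*Step 2: from time $\frac52$ to time $z+1$.* Choose $\rho\le\min\{\rho_0,\eta^2/4,1/32\}$ as in Section 2.3, for the program on $[\frac32,z+\frac34]$. On $[\gamma(\frac32),-\delta]$, let $f$ be the function given by Proposition 2.3. It equals $q_2$ near the left end and $\hat q$ near the right end, so it joins the layer smoothly. For small $\varepsilon$ we have
$$
\int_{\gamma(3/2)}^0f=O(\eta). \tag{3.1}
$$

Suppose that $x$ satisfies the hypotheses of Proposition 2.3 on $[\frac32,\frac52]$, for some $a\in B$. Then $x<0$ on $[\frac32,z)$, and $x(t)=\hat\gamma(t-z)$ on $[z-\eta^2/2,z+\frac14]$.

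For $t\in[z-\frac14,z]$ we have $f(x(t))=\hat q$, except while $x$ crosses the layer. During that crossing $x(t)=\hat\gamma(t-z)$. Hence $x-\gamma=O(\delta)$ on $[z+\frac34,z+1]$, and $x(z+1)=b'$.

Thus $x_z\in\mathcal S(F(a),b')$, and $x_z$ depends only on $a$. We call it $\Psi(a)$. The data on $[\frac32,\frac52]$ can be chosen affine in $a$, so $\Psi$ is smooth.

*Step 3: the minimum.* We now define $f$ below $\gamma(\frac32)$. The aim is that initial segments in $-\mathcal S(a,b)$ lead to the situation of Step 2.

Fix $t_*\in(0,\frac1{16})$, independent of $\eta$, such that
$$
e^{-\mu t_*}\big(\hat\gamma(1)-d_0\big)>\hat\gamma(\tfrac34),
$$
and put $\xi_*=-\hat\gamma(t_*)$. For small $\eta$, the level $\xi_*$ lies a fixed distance below $\gamma(1)$. Let $\psi\ge0$ be a nonzero smooth function supported in $\gamma([\frac98,\frac{19}{16}])$, with $\psi\le q_2/2$. For a large $H$, and parameters $M>0$ and $\beta\in[-1,1]$, define $f$ in three pieces.

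- Between $\xi_*+1/H$ and $\gamma(\frac32)$, put $f=q_2+\beta\psi$.
- Below $\xi_*-1/H$, start from the step function $f_0(-\hat\gamma(t))=q(t+1)$, continued by $q_2$ towards $-\infty$. The jumps of $Y$ at the endpoints of $K_i'+1$ are multiples of $-(2,a_i)$. They are therefore reads from $-\hat Y$, and we smooth $f_0$ by Lemma 2.2.
- In between, interpolate smoothly and monotonically from $q_1$ to $q_2$, and add $MH\chi(H(\xi-\xi_*))$.

Let $x_0\in-\mathcal S(a,b)$. On $[1,\frac54]$ the solution does not depend on $a$ or on the choice of $x_0$. Let $J$ be the interval of times at which $|x(t-1)-\xi_*|\le1/H$, near $1+t_*$. Its length is $O(1/H)$. From time $1$ until the beginning of $J$, (3.1) gives
$$
x(t)=-e^{-\mu(t-1)}b+O(\eta)<-\hat\gamma(\tfrac34). \tag{3.2}
$$

The value of $x$ at the end of $J$ is an increasing affine function of $M$. Choose $M=M(\beta)$ so that this value agrees with $\gamma$. Then $M$ is continuous in $\beta$, and it lies between two positive constants for large $H$.

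From the end of $J$ until time $2$, the argument of Proposition 2.3 applies. Indeed, our choice of $d_0$ keeps $x_0$ in the correct intervals of constancy of $f$ away from the sources. Hence $x-\gamma=O(\varepsilon)$ on this interval, and (2.3) holds at distance at least $\rho$ from the endpoints of the $K_i'+1$. In particular $u(2)=0$.

During $J$, the solution crosses the levels between $-\hat\gamma(\frac34)$ and $\gamma(1)$ a second time. We must cancel the effect of this crossing one unit later. For $1\le t\le\frac32$, (2.1) gives
$$
u(t+1)=\int_1^te^{\mu(s+1)}\big[f(x(s))-q_2\big]\,ds. \tag{3.3}
$$
The integrand vanishes before $J$, by (3.2). After $J$ it equals $\beta e^{\mu(s+1)}\psi(\gamma(s))$.

We claim that $J$ contributes $O(1/H)$, uniformly in $\beta$. On $J$ the solution is negative and increasing. The part of $f$ that is bounded independently of $H$ contributes $O(1/H)$.

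Now consider a time $s\in J$ with $|x(s)-\xi_*|\le1/H$. At this time $x$ has already risen by a fixed amount within $J$, and it has a fixed amount still to rise. Up to $O(1/H)$, both amounts come from the term $MH\chi$. So the argument $H(x(s-1)-\xi_*)$ of $\chi$ lies in a fixed compact subset of $(-1,1)$. This gives $\dot x(s)\ge c_0H$ with $c_0>0$. Such times therefore have total length $O(H^{-2})$. Since $f=O(H)$, the claim follows.

Consequently
$$
u(\tfrac94)=c_1\beta+O(1/H),\qquad c_1>0 .
$$
For large $H$, the intermediate value theorem gives $\beta=O(1/H)$ with $u(\frac94)=0$. By (3.3), $u=O(1/H)$ on $[2,\frac94]$ and $u=0$ on $[\frac94,\frac52]$. We choose $H$ last, so large that $|x-\gamma|\le\varepsilon$ on $[2,\frac94]$. By Lemma 3.2(1), the hypotheses of Step 2 now hold.

*Step 4: nearby segments.* Let $\phi\in\Sigma$ be close to an element of $-\mathcal S(a,b)$. Consider the interval $[\frac94-\rho,\frac52+\rho]$, and the intervals $K_i'+1$ with the $\rho$-neighborhoods of their endpoints removed.

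On each of these intervals, the unperturbed value $x(t-1)$ lies in the interior of an interval on which $f$ is constant. By continuous dependence, the same holds for the solution starting at $\phi$. On each interval this solution therefore solves $\dot x=-\mu x+q$, and so it is a small time shift of $\gamma$.

Translate the solution in time so that it equals $\gamma$ on $[\frac94,\frac52]$. By (2.2), it then satisfies (2.3) near the sources in the $K_i'+1$, for a unique parameter $a'$ close to $a$. Put $\pi(\phi)=a'$. This is a smooth function of the values of the original solution at $n+1$ fixed times.

The bound $|x-\gamma|\le\sqrt\varepsilon$ on $[\frac32,\frac52]$ and the negativity of $x$ on $[1,\frac52]$ persist. So Step 2 applies to the translated solution. Let $\mathcal U$ be the union of the neighborhoods obtained in this way. All three assertions follow. ∎

### 3.4 The realization theorem

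**Theorem 3.4 (Exact realization).** Let $\mu\ge0$, let $F:\mathbb R^n\to\mathbb R^n$ be a polynomial map, and let $B$ be an open ball. Then there are

- a bounded $f\in\mathcal N$ and a number $T>0$,
- a smooth embedding $\Phi:B'\to\Sigma$ of an open ball $B'\supset\overline B\cup F(\overline B)$,
- an open set $\mathcal U\subset\Sigma$ containing $\Phi(B)$, and a smooth map $\pi:\mathcal U\to B$,

such that the return map of (1.1) satisfies
$$
\mathcal P=\Phi\circ F\circ\pi\ \text{ on }\mathcal U,\qquad \pi\circ\Phi=\mathrm{id}\ \text{ on }B .
$$
For $a\in B$, the solution starting at $\Phi(a)$ is slowly oscillating on $[0,T]$, has simple zeros, and satisfies $x_T=\Phi(F(a))$.

Moreover, $\Phi$ has a continuous affine left inverse, and $T$ can be taken arbitrarily large. The function $f$ can be made to agree with any given element of $\mathcal N$ on any given compact interval.

*Proof.* A function $x$ solves (1.1) if and only if $-x$ solves the same equation with $\check f(\xi)=-f(-\xi)$. Fix a small $\eta$ and a layer. Let $b'$ and $\check b'$ be the numbers associated with this layer and with its reflection.

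Apply Proposition 3.3 twice, with the same $\eta$ and $\varepsilon$.

- Use the layer, the map $F$, the ball $B$ and $b=\check b'$. This defines $f$ on the negative axis and gives $\mathcal U$, $\pi$, $\Psi$ and $z$.
- Use the reflected layer, the identity map, the ball $B'$ and $b=b'$. This defines $\check f$ on the negative axis and gives $\check\Psi$ and $\check z$.

Together these define a bounded $f\in\mathcal N$. Put $\Phi=-\check\Psi$.

For $\phi\in\mathcal U$ we have $x_{z_1}\in\mathcal S(F(\pi\phi),b')$. The second application, used for $-x$, then gives $x_{z_2}=\Phi(F(\pi\phi))$.

Since $\Phi(a)\in-\mathcal S(a,\check b')$, we have $\Phi(a)\in\mathcal U$ and $\pi(\Phi(a))=a$ for $a\in B$. The zeros of the corresponding solution in $[0,T]$ are $0$, $z$ and $T=z+\check z$.

Evaluation at the midpoints of the $K_i$ gives an affine left inverse, so $\Phi$ is an embedding. Increasing $D$ increases $T$.

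Finally, let $f_*\in\mathcal N$ and $R>0$ be given. For large $k$, the function $f_*(k\xi)/k$ on $[-R/k,R/k]$ extends to a layer. Carry out the construction with this layer. The substitution $x\mapsto kx$ replaces $f$ by $kf(\cdot/k)$, which equals $f_*$ on $[-R,R]$. ∎

The map $F$ need not be invertible. Every solution starting in $\mathcal U$ lands on the manifold after one return.

### 3.5 The special case of nonhyperbolic cycles

**Corollary 3.5.** Let $\mu\ge0$, and let $F$ be a polynomial map of $\mathbb R^n$ with $F(0)=0$. For some bounded $f\in\mathcal N$, equation (1.1) has a slowly oscillating cycle whose nonzero Floquet multipliers are, with multiplicity, the trivial multiplier $1$ and the nonzero eigenvalues of $DF(0)$.

If all eigenvalues of $DF(0)$ have modulus one, the center manifold of the cycle has dimension $n+1$. In that case the return map has an attracting center manifold on which it equals $F$.

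*Proof.* Apply Theorem 3.4 to a ball around $0$. The solution through $\Phi(0)$ is periodic. Its nontrivial Floquet multipliers are the nonzero eigenvalues of
$$
D\mathcal P=D\Phi\,DF(0)\,D\pi,
$$
see [5, Chapter XIV]. Since $D\pi\,D\Phi=I$, these are the nonzero eigenvalues of $DF(0)$, with the same multiplicities. If they all have modulus one, then $\Phi(B)$ is locally invariant and tangent to the center subspace. ∎

Thus the form of (1.1) puts no restriction on the finite jets of return maps on center manifolds of cycles.

As another example, take $F(v)_j=\frac12e^{i\theta_j}v_j(3-|v_j|^2)$ on $\mathbb C^k$. The return time is constant on the manifold, so we obtain an attracting family of quasi-periodic solutions with $k+1$ independent frequencies, for any $k$. Taking a Hénon map for $F$ gives the attractors of Benedicks and Carleson [3].

## 4 Persistence of the invariant manifold

The nonlinearities above are constant on many intervals. We now show that this is not essential. In this section, $F$ is a smooth diffeomorphism of $\mathbb R^n$ that equals the identity outside a compact set, and $r\ge1$ is an integer.

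### 4.1 The fixed point problem

**Lemma 4.1.** There are constants $C,\alpha_0>0$, depending only on $F$ and $r$, with the following property. Let $Z$ be a Banach space with closed unit ball $Z_1$. Let $G=(G_1,G_2):\mathbb R^n\times Z_1\to\mathbb R^n\times Z$ satisfy $\|G\|_{C^{r+1}}\le\alpha\le\alpha_0$. Then the map
$$
(a,\zeta)\mapsto(a',\zeta')=\big(F(a)+G_1(a,\zeta),\,G_2(a,\zeta)\big)
$$
leaves invariant the graph of a function $\mathcal C:\mathbb R^n\to Z_1$, and
$$
\|\mathcal C\|_{C^r}\le C\alpha,\qquad \|\zeta'-\mathcal C(a')\|\le\tfrac12\|\zeta-\mathcal C(a)\| .
$$

*Proof.* We use the Lyapunov–Perron method, as in [13], but in discrete time. Let $L\ge1$ bound $DF^{-1}$ and put $\Lambda=4L$. For sequences $v=(a_k,\zeta_k)_{k\le0}$ define
$$
\|v\|_l=\sup_{k\le0}\Lambda^{lk}\max\{|a_k|,\|\zeta_k\|\}.
$$
Consider the complete metric space of sequences with $\zeta_k\in Z_1$ and $\|v\|_1<\infty$. For $\xi\in\mathbb R^n$, define $\tilde v=\mathcal G(v,\xi)$ by
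$$
\tilde a_0=\xi,\qquad \tilde a_{k-1}=F^{-1}\big(a_k-G_1(v_{k-1})\big),\qquad \tilde\zeta_k=G_2(v_{k-1}).
$$
Its fixed points are exactly the backward orbits in this space with $a_0=\xi$.

For $1\le l\le r+1$, the Lipschitz constant of $\mathcal G(\cdot,\xi)$ in the norm $\|\cdot\|_l$ is at most
$$
\max\{L\Lambda^{-l}+L\alpha,\ \alpha\Lambda^l\}\le\tfrac12, \tag{4.1}
$$
provided that $\alpha_0$ is small. So there is a unique fixed point. Let $\mathcal C(\xi)$ be its component $\zeta_0$.

Appending one more iterate to a backward orbit gives another backward orbit. By uniqueness, the graph of $\mathcal C$ is invariant. The $C^r$ bound is proved in Appendix B.

Finally, the images of $(a,\zeta)$ and $(a,\mathcal C(a))$ differ by at most $\alpha\|\zeta-\mathcal C(a)\|$, and the second image lies on the graph. Since $\mathcal C$ is $C\alpha$-Lipschitz, this gives the last estimate. ∎

### 4.2 Robust realization

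**Theorem 4.2.** Let $\mu\ge0$, let $B$ be an open ball, and let $\alpha>0$. There is an open dense set $\mathcal V\subset\mathcal N$ such that the following holds for every $f\in\mathcal V$.

There are a $C^r$ diffeomorphism $\tilde F$ with $\|\tilde F-F\|_{C^r}<\alpha$, and a $C^r$ embedding $\tilde\Phi$ of a ball containing $B\cup\tilde F(B)$ into $\Sigma$, such that
$$
\mathcal P\circ\tilde\Phi=\tilde\Phi\circ\tilde F\quad\text{on }B .
$$
The corresponding solutions are slowly oscillating up to their return. Near $\tilde\Phi(B)$, the return map contracts towards the manifold as in Lemma 4.1.

*Proof.* Choose balls $B_1,B_2$ with $\overline B\subset B_1$ and $\overline{B_1}\subset B_2$. Fix a cut-off function that equals one on $B$ and is supported in $B_1$. Let $F_1$ be a polynomial map that is $C^{r+1}$-close to $F$ on $B_2$.

Apply Theorem 3.4 to $F_1$ and $B_2$, with $T>r+3$, and call the resulting nonlinearity $f_1$. It can be chosen in any given nonempty open subset of $\mathcal N$. It therefore suffices to prove the conclusion for all $f$ near $f_1$.

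Let $Z\subset\Sigma$ be the kernel of the linear part of the affine left inverse of $\Phi$. For small $\vartheta>0$, use the coordinates $\phi=\Phi(a)+\vartheta\zeta$ with $\zeta\in Z$. In these coordinates the return map of $f_1$ is
$$
(a,\zeta)\mapsto\big(F_1(\pi(\Phi(a)+\vartheta\zeta)),\,0\big).
$$
As $\vartheta\to0$, it converges to $(F_1(a),0)$ in $C^{r+1}(\overline{B_1}\times Z_1)$. Fix a small $\vartheta$.

The zeros are simple and $T>r+3$. By Section 2.1 and the implicit function theorem, the return map on this set depends continuously on $f$ in the $C^{r+1}$ norm. For $f$ near $f_1$ it therefore has the form $(F(a),0)+G(a,\zeta)$, with $G$ as small as we wish.

Multiply $G$ by the cut-off function of $a$ and apply Lemma 4.1. Then put
$$
\tilde F(a)=F(a)+G_1(a,\mathcal C(a)),\qquad \tilde\Phi(a)=\Phi(a)+\vartheta\,\mathcal C(a).
$$
The map $\tilde F$ is a diffeomorphism because it is $C^1$-close to $F$. Slow oscillation persists because the zeros are simple. ∎

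By a *hyperbolic attractor* we mean a compact hyperbolic set that is the maximal invariant set of a trapping region. We use the standard fact that every $C^1$-close diffeomorphism has, in the same region, a hyperbolic attractor with topologically conjugate dynamics [10, Section 18.2].

**Corollary 4.3.** Let $\mu\ge0$, and let $A$ be a hyperbolic attractor of a smooth diffeomorphism $g$ of a closed manifold. For an open dense set of $f\in\mathcal N$, which contains polynomials, the return map of (1.1) has an attractor on which it is topologically conjugate to $g|_A$. This attractor consists of slowly oscillating solutions.

For a residual set of $f\in\mathcal N$, this holds for all pairs $(g,A)$ simultaneously.

*Proof.* Embed the manifold in $\mathbb R^n$, with $n$ at least twice its dimension plus two. The embedding is then isotopic to its composition with $g$. By isotopy extension, $g$ extends to a compactly supported diffeomorphism of $\mathbb R^n$ [9, Chapter 8].

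Compose this extension with a compactly supported diffeomorphism that fixes the manifold pointwise and strongly contracts its normal directions. A similar device is used in [20]. The result is a diffeomorphism $F$ for which $A$ is a hyperbolic attractor.

Apply Theorem 4.2 with $r=1$, a ball containing a trapping region, and small $\alpha$. Then $\tilde F$ has a conjugate attractor. By the contraction estimate in Lemma 4.1, its image under $\tilde\Phi$ is an attractor of $\mathcal P$.

Polynomials are dense in $\mathcal N$. Indeed, $-\xi e^{p(\xi)}$ is approximated by $-\xi(P(\xi)^2+1/k)$, where $k$ is large and the polynomial $P$ approximates $e^{p/2}$.

For the last assertion, choose for each $n$ a countable $C^1$-dense family of compactly supported diffeomorphisms of $\mathbb R^n$. Intersect the sets $\mathcal V$ over these diffeomorphisms, all centered balls of integer radius, and $\alpha=1/k$. ∎

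In particular, (1.1) has robust attractors of arbitrarily large dimension, such as suspensions of Anosov automorphisms of tori. The density in these statements is obtained by changing $f$ at large amplitudes.

## 5 Conclusion and outlook

We have shown that one constant delay and negative feedback do not limit the finite-dimensional dynamics of a scalar DDE, even among slowly oscillating solutions. This contrasts with the center manifolds of equilibria of (1.1), which have dimension at most two, and with the case of monotone feedback.

Our nonlinearities have many critical points, and their number grows with the complexity of the realized map. The results therefore do not apply to a fixed model such as the Mackey–Glass equation. It would be interesting to know whether unimodal feedback already suffices. We have also not determined whether the invariant manifold can be made to attract all slowly oscillating solutions.

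## Appendix A. Realization of the three events

We prove Lemma 2.2. Write $w=w(s)$ and $y=y(s)(a)$, and let $\sigma=O(\varepsilon)$ be given by (2.2). Integrals without limits are taken over $[s-\rho,s+\rho]$.

Say that a function $g$, supported in $\gamma([s-\rho/2,s+\rho/2])$, has *zero mass* if $\int e^{\mu t}g(\gamma(t))\,dt=0$. In that case a change of variables gives
$$
\int e^{\mu t}g(\gamma(t+\sigma))\,dt=0. \tag{A.1}
$$

**Reads.** Replace the jump of $f_0$ at $\gamma(s)$ by a smooth monotone transition of width $\varepsilon/2$. As the transition slides across $[\gamma(s)-\varepsilon,\gamma(s)+\varepsilon]$, the mass of $f-f_0$ changes sign. We choose a position where it is zero.

By (2.1), (2.2) and (A.1), the increment of $u$ is
$$
\int e^{\mu(t+1)}\big[f_0(\gamma(t+\sigma))-f_0(\gamma(t))\big]\,dt
=[q]\int_{s-\sigma}^se^{\mu(t+1)}\,dt
=[w]\,\frac{\varepsilon y}{w}.
$$
This equals $\varepsilon[y](a)$, since $[Y]=cY(s)$. The integrand in (2.1) is bounded, and it vanishes outside a set of length $O(\varepsilon)$. The sign of $w$ was not used.

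**Markers.** Here $x=\gamma$ near $s$, and $f_0$ is constant near $\gamma(s)$. Define
$$
f(\gamma(t))=f_0(\gamma(t))+e^{-\mu(t+1)}\dot\omega_{s+1}(t+1).
$$
Then $\dot u=\dot\omega_{s+1}$ by (2.1). The function $f$ is positive if $\nu$ is small, independently of $\varepsilon$.

**Gates.** Again $f_0$ is constant near $\gamma(s)$. Now
$$
x(t)=\gamma(t+\sigma)+e^{-\mu t}\omega_s(t).
$$
Choose $R$, independent of $\varepsilon$ and of $a\in B$, such that $x(t)$ and $\gamma(t+\sigma)$ both lie within $R\varepsilon$ of $\gamma(s)$ whenever $|t-s|\le\varepsilon$.

We take $f=f_0+g$, where $g$ has zero mass and, for a polynomial $p$,
$$
g(\xi)=p\big((\xi-\gamma(s))/\varepsilon\big)\qquad\text{for }|\xi-\gamma(s)|\le R\varepsilon .
$$
Put $t=s+\varepsilon\theta$ and $\Gamma(\theta)=(\gamma(t)-\gamma(s))/\varepsilon$. Subtracting (A.1), we find that the increment of $u$ is $\varepsilon\,(\mathcal T_\varepsilon p)(y)$, where
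$$
(\mathcal T_\varepsilon p)(y)=\int_{-1}^1e^{\mu(t+1)}\Big[p\big(\Gamma+e^{-\mu t}(y+\nu\chi(\theta))\big)-p\big(\Gamma+e^{-\mu t}y\big)\Big]\,d\theta .
$$

The linear map $\mathcal T_\varepsilon$ annihilates constants. It sends the monomial of degree $k+1$ to a polynomial of degree $k$ with leading coefficient
$$
(k+1)\,\nu\int_{-1}^1e^{\mu(t+1)-(k+1)\mu t}\chi(\theta)\,d\theta .
$$
As $\varepsilon\to0$, all coefficients converge, and the leading one has a positive limit. Solving a triangular system, we obtain $p$ with $\mathcal T_\varepsilon p=h$ and with coefficients bounded uniformly in $\varepsilon$. After adding a constant, we may assume that $p\ge0$ on $[-2R,2R]$.

Multiply $p((\xi-\gamma(s))/\varepsilon)$ by a nonnegative cut-off that equals one for $|\xi-\gamma(s)|\le R\varepsilon$ and vanishes for $|\xi-\gamma(s)|\ge2R\varepsilon$. The result is nonnegative and has mass $O(\varepsilon)$. Cancel this mass by subtracting an $O(\varepsilon)$ multiple of a fixed bump supported in $\gamma([s+\rho/4,s+\rho/2])$. This defines $g$.

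Then $f>0$ for small $\varepsilon$, and $\int|g|=O(\varepsilon)$. The function $u$ varies by $O(\varepsilon)$, and its increment is $\varepsilon h(y)$. ∎

## Appendix B. Smoothness of the invariant graph

We prove the $C^r$ bound in Lemma 4.1, using a scale of weighted spaces as in [13, 23]. Put $v^0=0$ and $v^{j+1}=\mathcal G(v^j,\xi)$. Each component of $v^j$ is a $C^{r+1}$ function of $\xi$.

Differentiate the recursion $l$ times, where $1\le l\le r+1$. Then $D^lv^{j+1}$ is the sum of the following terms:

- the linearization of $\mathcal G$ applied to $D^lv^j$, whose norm $\|\cdot\|_l$ is at most $\frac12\|D^lv^j\|_l$, as in (4.1);
- for $l=1$, the identity in the component $a_0$;
- for $l\ge2$, finitely many products of at least two derivatives $D^{l_i}v^j$ with $\sum_il_i=l$, taken at the indices $k$ or $k-1$ and multiplied by bounded derivatives of $F^{-1}$ and $G$.

Each such product has norm $\|\cdot\|_l$ at most $C\prod_i\|D^{l_i}v^j\|_{l_i}$. By induction on $l$, we obtain $\|D^lv^j\|_l\le C_l$, uniformly in $j$, $\xi$ and $\alpha\le\alpha_0$.

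Hence the functions $\zeta_0^{j+1}=G_2(v^j_{-1})$ have $C^{r+1}$ norm at most $C\alpha$. They converge locally uniformly to $\mathcal C$. By interpolation, their derivatives up to order $r$ also converge locally uniformly. Thus $\mathcal C$ is of class $C^r$, and $\|\mathcal C\|_{C^r}\le C\alpha$. ∎
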